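\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ud{{\rm\,d}}
\def\ii{{\rm i}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\dbar{\bar\partial}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The exact domain of convergence of the factorial Levin-type transformation, and its divergence for strongly coupled anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
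\maketitle

\begin{abstract}
We determine where the factorial Levin-type transformation, or Weniger's $\delta$ transformation, sums a power series whose coefficients alternate and grow like $(mj)!$, $m\ge1$. The hypotheses concern only the behaviour of the sum $f(z)$ near the origin. In the variable $w=z^{-1/(m+2)}$, let $\Re w>\sigma$ be the largest half-plane in which $f$ is analytic, with $\sigma\ge0$. For $z$ in the cut plane, the transformation converges to $f$ if $\Re w>\sigma$ and is unbounded if $\Re w<\sigma$, and we find the exact rate of divergence. Singularities on other Riemann sheets therefore decide convergence on the principal sheet. We prove that the ground state energy of every oscillator $q^2+gq^{2m+2}$ satisfies the hypotheses with $\sigma>0$. The transformation thus diverges beyond a finite critical coupling, even for the quartic oscillator, whose series is a Pad\'e summable Stieltjes series. For that oscillator, a suitable renormalization gives convergence at all couplings, including the infinite coupling limit.
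\end{abstract}

\section{Introduction}

The ground state energy $E(g)$ of the anharmonic oscillator:
\begin{equation}\label{eq:oscillator}
-\frac{{\rm d}^2}{{\rm d}q^2}+q^2+gq^{2m+2},\qquad g>0,\quad m=1,2,\ldots,
\end{equation}
has a Rayleigh--Schr\"odinger expansion $E(g)\sim\sum a_jg^j$ whose coefficients grow like $(mj)!$~\cite{BW,HS}. This series is the standard test for summation methods. Pad\'e approximants sum it for every $g>0$ in the quartic case $m=1$~\cite{LMSW}, and they fail in the octic case $m=3$~\cite{GG}. The factorial Levin-type transformation~\cite{Sidi,Weniger89}, also called the $\delta$ transformation, owes much of its reputation to these series. In the computations of Weniger, \v{C}\'{\i}\v{z}ek, and Vinette~\cite{WCV}, Levin's original transformation eventually diverged while the factorial one appeared to converge; see also~\cite{Weniger10}.

Much less has been proved than computed. For generalized hypergeometric series, Slevinsky~\cite{Slevinsky} computes the transformation in linear complexity, locates its poles in several cases, and observes convergence throughout the cut plane. Rational approximations of this kind to hypergeometric functions go back to Luke~\cite{Luke}, Fields~\cite{Fields}, and Sidi~\cite{Sidi}. Borghi and Weniger~\cite{BorghiWeniger} proved convergence for Euler's series, and Borghi~\cite{Borghi26} recently treated the coefficients $(-1)^j\Gamma(2j+1+q)$ for positive arguments. These analyses all rest on closed formul\ae\ for the terms. Borghi~\cite{Borghi24} records the larger aim that he shared with Weniger: a convergence theory for Stieltjes series comparable to that of Pad\'e approximants.

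In this work, we give a convergence theory that needs no formula for the terms and no positivity. Its outcome differs from the Pad\'e theory. Theorem~\ref{theorem:main} shows that the domain of convergence is cut out by the largest half-plane in $w=z^{-1/(m+2)}$ in which the sum is analytic. This half-plane covers the sector $|\arg z|<(m+2)\pi/2$ near the origin, so it reaches well beyond the principal sheet. Divergent hypergeometric series have no singularities in that sector, because their Mellin--Barnes integrals converge throughout it. The oscillators do have singularities there. Theorem~\ref{theorem:oscillator} shows that for each $m$ there is a critical coupling $0<g_m<\infty$ such that the transformation converges for $g<g_m$ and diverges for \emph{every} $g>g_m$. Corollary~\ref{corollary:renormalized} shows how renormalization removes the obstruction for the quartic oscillator.

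The proof writes finite differences as N\"orlund--Rice integrals~\cite{FS}. The difficulty is that one must divide by the coefficients $a_j$, whose analytic interpolants can have zeros in the region that the contour has to cross. We therefore use non-analytic interpolants with a small $\dbar$-derivative, in the manner of Dyn'kin's pseudoanalytic extension~\cite{Dynkin}. For the divergence, we reverse the construction: slow growth of the numerators produces a better interpolant, and this continues the sum past its singularities. Half-planes in $g^{-1/3}$ also arise in the heuristic analysis of Borel summation with conformal mapping; see Zinn-Justin~\cite{ZJ}.

\section{Sequence transformations}

\subsection{The factorial Levin-type transformation}

Let $f(z)\sim\sum_{j\ge0}a_jz^j$, with partial sums $f_n=\sum_{j\le n}a_jz^j$. We choose signs so that the cut is the negative real axis. With the remainder estimate $\omega_n=a_{n+1}z^{n+1}$, the transformation is:
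\begin{equation}\label{eq:R}
R_n^{(k)}(z)=\frac{\Delta^k\left[(n+\gamma)_{k-1}f_n/\omega_n\right]}{\Delta^k\left[(n+\gamma)_{k-1}/\omega_n\right]},
\end{equation}
where $\Delta$ is the forward difference in $n$ and $(x)_k$ is the rising factorial. Throughout, $\gamma>0$ and $n\ge0$ are fixed, $a_j\ne0$ for $j>n$, and $k\to\infty$.

\subsection{Admissible functions}

Let $m\ge1$ be real and put:
\[
d=m+2,\qquad\alpha=\frac2d,\qquad F(w)=f(w^{-d}),\qquad w_\pm(t)=t^{1/d}e^{\pm\ii\pi/d},
\]
where $t$ lies on the Riemann surface of the logarithm. The points $w_\pm(t)$ correspond to the two sides of the cut at $z=-1/t$.

\begin{definition}\label{definition:admissible}
A function $f$, analytic for small $z>0$, is \emph{admissible of order $m$} if there are constants $A>0$, $b\in\C$, and $C\ne0$ such that, for every $\epsilon>0$, the following hold on some set $\Pi_\epsilon=\{\Re w\ge\epsilon,\ |w|\ge r_\epsilon\}$.
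\begin{enumerate}
\item[(A1)] $F$ continues analytically to a neighbourhood of $\Pi_\epsilon$, and $F(w)\sim\sum a_jw^{-dj}$ uniformly as $w\to\infty$ in $\Pi_\epsilon$.
\item[(A2)] Uniformly as $t\to\infty$ with $w_\pm(t)\in\Pi_\epsilon$:
\[
\rho(t):=\frac{F(w_+(t))-F(w_-(t))}{2\pi\ii}=Ct^be^{-At^{1/m}}\left[1+\OO(|t|^{-1/(2m)})\right].
\]
\end{enumerate}
The \emph{abscissa} of $f$ is the finite number:
\[
\sigma(f)=\inf\{\sigma>0:F\hbox{ continues analytically to }\Re w>\sigma\}.
\]
\end{definition}

Both conditions concern small $|z|$ only. By Lemma~\ref{lemma:extension} below, they imply that $a_j\ne0$ for all large $j$.

\subsection{The domain of convergence}

\begin{theorem}\label{theorem:main}
Let $f$ be admissible of order $m$, and let $\nu=d(A/m)^{m/d}$. For $z\in\C\setminus(-\infty,0]$, let $w=z^{-1/d}$ be the principal value, and let:
\[
\sigma_z=\max\{0,\Re(we^{2\pi\ii/d}),\Re(we^{-2\pi\ii/d})\}<\Re w.
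\]
\begin{enumerate}
\item If $\Re w>\sigma(f)$, then $R_n^{(k)}(z)\to f(z):=F(w)$, and:
\[
\limsup_{k\to\infty}k^{-\alpha}\log|R_n^{(k)}(z)-f(z)|\le-\nu\left(\Re w-\max\{\sigma(f),\sigma_z\}\right).
\]
Equality holds if $\sigma(f)>0$ and $\sigma(f)\ge\sigma_z$.
\item If $\Re w<\sigma(f)$, then $R_n^{(k)}(z)$ is unbounded, and:
\[
\limsup_{k\to\infty}k^{-\alpha}\log|R_n^{(k)}(z)|=\nu\left(\sigma(f)-\Re w\right).
\]
\end{enumerate}
In particular, the transformation sums the series in the whole cut plane if and only if $\sigma(f)=0$.
\end{theorem}

\begin{example}\label{example:Stieltjes}
Consider the Stieltjes function:
\[
f(z)=\int_0^\infty\frac{e^{-t}}{(1+zt)(t^2-2t+2)}\ud t.
\]
Its moments are at most $j!$, so its diagonal Pad\'e approximants converge in the cut plane. A small rotation of the contour gives the asymptotic expansion for $|\arg z|\le\pi$, and $\rho(t)=te^{-t}/(t^2-2t+2)$. The relation $F(w_+)=F(w_-)+2\pi\ii\rho(t)$ then continues $F$ meromorphically to $\Re w>0$. Since $\Re t\ge c_\epsilon|t|^{2/3}$ when $w_\pm\in\Pi_\epsilon$, the function is admissible of order $1$. The only poles of $F$ are $w_+(1+\ii)$ and its conjugate, so $\sigma(f)=2^{1/6}\cos(5\pi/12)$. Hence $R_n^{(k)}(z)$ converges for $0<z<20+12\sqrt3$ and is unbounded for every $z>20+12\sqrt3$.
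\end{example}

\section{Growth of the numerators and denominators}

This section proves Theorem~\ref{theorem:main}. Rescaling $z$, we assume that $A=m$, so that $\nu=d$. We also replace $f$ by $(f-f_n)/z^{n+1}$. This preserves admissibility and the abscissa, and it changes Eq.~\eqref{eq:R} by the same affine substitution. Now every $a_j$ is nonzero. With $\beta=n+\gamma$, define:
\[
K_k(s)=\frac{(s+\beta)_{k-1}}{s(s-1)\cdots(s-k)},\qquad L_k[\varphi]=\sum_{j=0}^k\varphi_j\operatorname*{Res}_{s=j}K_k(s).
\]
Then $k!\,L_k[\varphi]$ is the value of $\Delta^k[(j+\beta)_{k-1}\varphi_j]$ at $j=0$. Writing $R_k$ for the transformation and setting $f_{-1}=0$, we have for any $\ell\in\C$:
\begin{equation}\label{eq:error}
\ell-R_k=\frac{L_k[\varphi]}{Q_k},\qquad\varphi_j=\frac{\ell-f_{j-1}}{a_jz^j},\qquad Q_k=L_k\left[\frac1{a_jz^j}\right].
\end{equation}

We write $s=x+\ii y=re^{\ii\theta}$ with $x>0$, and $\|s\|=\min\{1,\operatorname{dist}(s,\Z)\}$. The notation $X\lesssim Y$ means that $X\le c(k+|s|)^cY$ for some constant $c$, where $k$ is omitted if it does not occur. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Thus both symbols ignore polynomial factors.

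\subsection{The kernel}

Define:
\[
U_k(s)=\int_0^k\log\left|\frac{s+u}{s-u}\right|\ud u,\qquad V(s)=2x-2\Re(s\log s)-\pi|y|.
\]
Notice that $V(s)\le2x-2x\log|s|$.

\begin{lemma}\label{lemma:kernel}
For $x\ge1$, we have $e^{U_k(s)}\lesssim|K_k(s)|\lesssim e^{U_k(s)}/\|s\|$, and:
\begin{align}
U_k(s)&\le V(s)+x\log(k^2+|s|^2),\label{eq:U1}\\
U_k(s)&=V(s)+2x\log k+\OO(|s|^3/k^2),\quad{\rm for}\quad|s|\le k/2,\label{eq:U2}\\
U_k(s)&\le4xk^2/|s|^2,\quad{\rm for}\quad|s|\ge2k.\label{eq:U3}
\end{align}
\end{lemma}
\begin{proof}
The functions $u\mapsto\log|s\pm u|$ have at most two intervals of monotonicity on $[0,k]$. Comparing sums with integrals gives the first claim. Both $U_k$ and $V$ vanish at $x=0$, while $\partial_xU_k=\log|k^2-s^2|-2\log|s|$ and $\partial_xV=-2\log|s|$. Hence:
\[
U_k(s)=V(s)+\int_0^x\log|k^2-(\xi+\ii y)^2|\ud\xi,
\]
which gives Eqs.~\eqref{eq:U1} and~\eqref{eq:U2}. The integrand of $U_k$ is at most $2xu/|s-u|^2$, which gives Eq.~\eqref{eq:U3}.
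\end{proof}

For $\sigma>0$, we introduce the weight:
\[
W_\sigma(s)=e^{-V(s)}\left(\frac{e\sigma}x\right)^{dx}.
\]
By Eq.~\eqref{eq:U1} and the inequality $(eX/x)^x\le e^X$:
\begin{equation}\label{eq:KW}
e^{U_k(s)}W_\sigma(s)\le\left[\frac{e\sigma(k^2+|s|^2)^{1/d}}x\right]^{dx}\le\exp\left[d\sigma(k^2+|s|^2)^{1/d}\right].
\end{equation}
In a sector $|\theta|\le\theta_1<\pi/2$, we also have, as $s\to\infty$:
\begin{equation}\label{eq:Wdecay}
\log W_\sigma=-mx\log x+\OO(x),\qquad\partial_x\log W_\sigma=2\log|s|+d\log(\sigma/x)\to-\infty.
\end{equation}

\subsection{Interpolating the coefficients}\label{subsection:interpolation}

Fix $\sigma>\sigma(f)$ and $0<\epsilon<\sigma$. Then $F$ is analytic and bounded on $\mathcal U=\{\Re v\ge\sigma\}\cup\Pi_\epsilon$. For $v\in\mathcal U$ and $\Re s<0$, let:
\[
I_f(s,v)=d\int_v^\infty F(u)u^{ds-1}\ud u,
\]
along the ray through $v$. Subtracting terms of the expansion (A1) continues $I_f$ meromorphically in $s$, with simple poles at $s=j\ge0$ of residue $-a_j$. Thus $M_f(s,v)=-\pi^{-1}\sin(\pi s)I_f(s,v)$ is entire in $s$, and:
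\begin{equation}\label{eq:Mbasic}
M_f(j,v)=(-1)^ja_j,\qquad\partial_vM_f(s,v)=\frac d\pi\sin(\pi s)F(v)v^{ds-1}.
\end{equation}
We compare it with:
\[
\Gamma_f(s)=C\int_0^\infty t^{s+b-1}e^{-mt^{1/m}}\ud t=Cm^{1-m(s+b)}\Gamma(ms+mb).
\]
By Stirling's formula, $\Gamma_f(s)\sim C\sqrt{2\pi m}\,s^{mb-1/2}(s/e)^{ms}$, so that:
\begin{equation}\label{eq:GammaW}
|\Gamma_f(s)|W_\sigma(s)\approx e^{\pi|y|}\left|(\sigma s/x)^{ds}\right|.
\end{equation}

We now let the endpoint $v$ depend on $s$. Take any $\theta_0\in(0,\pi/2)$ with $\epsilon/\cos\theta_0\ge r_\epsilon$. Let $\varsigma(\theta)\in[\epsilon,\sigma]$ be smooth, equal to $\sigma$ for $|\theta|\le\theta_0$, and equal to $\epsilon$ near $\pm\pi/2$. Put:
\[
v(s)=\varsigma(\theta)\frac sx\in\mathcal U,\qquad M_f(s)=M_f(s,v(s)),\qquad\Omega=\{x\ge x_0,\ x\ge25\epsilon|s|^\alpha\},
\]
where $x_0\in\N+\frac12$ is large. Since $x\ge c|s|$ wherever $\varsigma\ne\epsilon$, we may assume that:
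\begin{equation}\label{eq:Omega}
x\ge25\varsigma(\theta)|s|^\alpha\quad{\rm in}\quad\Omega.
\end{equation}

\begin{lemma}\label{lemma:extension}
We have $M_f(j)=(-1)^ja_j$ and $M_f(s)/\Gamma_f(s)\to1$ as $s\to\infty$ in $\Omega$. Moreover, in $\Omega$:
\[
|\dbar M_f(s)|\lesssim\|s\|\,|\Gamma_f(s)|\,W_{\varsigma(\theta)}(s).
\]
\end{lemma}
\begin{proof}
The first and last claims follow from Eqs.~\eqref{eq:Mbasic} and~\eqref{eq:GammaW}, since $\dbar v/v=\OO(1/x)$.

For the asymptotics, suppose that $y\ge0$; the other case is symmetric. Define $T$ by $\arg T=m\theta$ and $|T|^{1/d}=(d/m)|v(s)|$. Join $v(s)$ to $w_\pm(T)$ by a radial segment followed by a circular arc. By concavity of the sine:
\[
\cos\frac{m\theta+\pi}d=\sin\left[\frac md\left(\frac\pi2-\theta\right)\right]\ge\frac md\cos\theta.
\]
Thus these paths, and the rays beyond $w_\pm(T)$, lie in $\{\Re u\ge\varsigma,\ |u|\ge|v(s)|\}\subset\mathcal U$. With $T$ held fixed, the identity:
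\[
e^{-\ii\pi s}I_f(s,w_+(T))-e^{\ii\pi s}I_f(s,w_-(T))=2\pi\ii\int_T^\infty\rho(t)t^{s-1}\ud t
\]
holds for $\Re s<0$, and hence for all $s$. Moving both endpoints to $v(s)$, we find:
\begin{equation}\label{eq:dispersion}
M_f(s)=\int_T^\infty\rho(t)t^{s-1}\ud t+\frac d{2\pi\ii}\sum_\pm\pm e^{\mp\ii\pi s}\int_{v(s)}^{w_\pm(T)}F(u)u^{ds-1}\ud u.
\end{equation}

On the first path $\arg u\ge\theta$, and on the second $\arg u\ge(m\theta-\pi)/d$. Since $y(\pi-2\theta)\le2x$, on the respective paths:
\[
|e^{\mp\ii\pi s}u^{ds}|\le|T|^xe^{-my\theta+2x}\approx|\Gamma_f(s)|\left(\frac{ed\varsigma|s|^\alpha}{mx}\right)^{dx}\le|\Gamma_f(s)|e^{-dx},
\]
by Eq.~\eqref{eq:Omega} and $d/m\le3$. The same bound holds for the part of the integral defining $\Gamma_f(s)$ that runs from $0$ to $T$. As $x\ge25\epsilon|s|^\alpha$, all of these contributions are $o(\Gamma_f(s))$.

It remains to bound the contribution of the error term in (A2). That estimate holds along the entire ray beyond $T$, by compactness when $t$ is bounded. With $t=(su)^m$, the contribution is:
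\[
\OO\left(|s^{ms+mb-1/2}|\int_0^\infty u^{mx+m\Re b-3/2}e^{-mxu}\ud u\right)=\OO\left(x^{-1/2}|\Gamma_f(s)|\right).\qedhere
\]
\end{proof}

\subsection{The denominators}

\begin{lemma}\label{lemma:denominator}
If $|\arg z|<\pi$, then $|Q_k|\approx\exp(dk^\alpha\Re w)$ for large $k$.
\end{lemma}
\begin{proof}
Fix $v_0\in\mathcal U$. In the sector $|\theta|\le\pi/d$, the point $v(s)$ stays in a compact set. Hence $M_f(s,v_0)-M_f(s)=\OO(e^{c|s|})$, and so $M_f(s,v_0)\sim\Gamma_f(s)$. For large $x_0$, the function:
\[
T_k(s)=\frac{\Gamma(k+s+\beta-1)}{\Gamma(k+1-s)\Gamma(s+1)\Gamma(s+\beta)}\,\frac{w^{ds}}{M_f(s,v_0)}
\]
is therefore analytic in $D=\{|\theta|\le\pi/d,\ x\ge x_0\}$. We have $(-1)^kQ_k=\sum_{j\ge0}T_k(j)$, and the terms with $j<x_0$ are $\lesssim1$.

The ratio of gamma functions has modulus $|K_k(s)\sin\pi s|/\pi$. With $s_*=k^\alpha w$, Lemma~\ref{lemma:kernel} gives:
\[
|T_k(s)|\lesssim\left|(es_*/s)^{ds}\right|\left(1+|s|^2/k^2\right)^x\quad{\rm in}\quad D.
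\]
For a large constant $c$, this is at most $e^{-|s|}$ when $|s|\ge ck^\alpha$. When $|s|\le ck^\alpha$, the last factor is bounded because $\alpha\le2/3$.

By the Abel--Plana argument, $\sum_{j>x_0}T_k(j)$ equals $\int_{x_0}^\infty T_k\ud s$ up to a bounded multiple of $\int_{\partial D}|T_k|e^{-2\pi|y|}|{\rm d}s|$. Let $\vartheta=\arg w$, so that $|\vartheta|<\pi/d$. Maximizing over $r$ on the rays $\theta=\pm\pi/d$, we find:
\[
\left|(es_*/s)^{ds}\right|e^{-2\pi|y|}\le\exp\left[d|s_*|\cos(\pi/d)\,e^{-(\pi/d\pm\vartheta)\tan(\pi/d)}\right].
\]
Since $\cos(\pi/d)<\cos\vartheta$, this is negligible against $e^{d\Re s_*}$.

Deform the main integral to the ray $s=s_*u$, $u>0$. By Stirling's formula, $T_k(s_*u)$ is the product of a fixed power of $k$, the factor $\exp[ds_*u(1-\log u)]$, and a function that converges locally uniformly to a continuous nonvanishing function of $u$. Since $u(1-\log u)$ has its unique maximum $1$ at $u=1$, Laplace's method completes the proof.
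\end{proof}

\subsection{An upper bound for the numerators}

Fix $z\ne0$ and $\ell$, and consider:
\begin{equation}\label{eq:h}
h(\zeta)=\frac{\ell z-\zeta f(\zeta)}{z-\zeta}\sim\sum_{j=0}^\infty a_j\varphi_j\zeta^j.
\end{equation}
Its jump is $\rho(t)/(1+zt)$. Thus $h$ is admissible, with $C$ and $b$ replaced by $C/z$ and $b-1$.

Take $\sigma>\max\{\sigma(f),\sigma(h)\}$, and apply \S\,\ref{subsection:interpolation} to $f$ and $h$ with the same function $v(s)$. For large $x_0$, the quotient $\varphi(s)=M_h(s)/M_f(s)$ is smooth in $\Omega$, and:
\begin{equation}\label{eq:phi}
\varphi(j)=\varphi_j,\qquad\varphi(s)\sim z^{-1}s^{-m},\qquad|\dbar\varphi(s)|\lesssim\|s\|\,W_{\varsigma(\theta)}(s).
\end{equation}
Let $\phi_k(s)$ be the function $p(s)/(s+\beta)_k$, with $p$ a polynomial of degree at most $k$, that takes the values $\varphi_0,\ldots,\varphi_k$ at $0,\ldots,k$. Then $\phi_k-\phi_{k-1}$ is a multiple of $s(s-1)\cdots(s-k+1)/(s+\beta)_k$. The functional $L_k$ annihilates $\phi_{k-1}$, and applying it determines the multiple:
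\begin{equation}\label{eq:Newton}
\phi_k(s)-\phi_{k-1}(s)=\frac{(2k+\beta-1)L_k[\varphi]}{(s-k)(s+\beta+k-1)K_k(s)}.
\end{equation}

\begin{lemma}\label{lemma:upper}
Suppose that $\epsilon/\sigma$ is smaller than a constant depending only on $m$. Then $|L_k[\varphi]|\le\exp[(d\sigma+o(1))k^\alpha]$. Moreover, uniformly for $s\in\Omega$ with $|s|\le k$ and $\operatorname{dist}(s,\partial\Omega)\ge1$:
\begin{equation}\label{eq:interpolationerror}
|\varphi(s)-\phi_k(s)|\le\exp\left[(d\sigma+o(1))k^\alpha-U_k(s)\right].
\end{equation}
\end{lemma}
\begin{proof}
Let $\Omega_k=\Omega\cap\{|s|\le k^2+\frac12\}$. We claim that $|K_k\varphi|$ on $\partial\Omega_k$ and $|K_k\dbar\varphi|$ in $\Omega_k$ are at most $\exp[(d\sigma+o(1))k^\alpha]$.

On the boundary, $\varphi$ is bounded and $\|s\|\ge\frac12$. On the segment $x=x_0$ we have $U_k=\OO(\log k)$, and on the outer arc $U_k\le4$. On the curve $x=25\epsilon|s|^\alpha$, use $U_k\le x[2+\log(1+k^2/|s|^2)]$ for $|s|\le2k$ and Eq.~\eqref{eq:U3} otherwise. This gives $U_k\le c_m\epsilon k^\alpha\le d\sigma k^\alpha$.

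In the interior, $|K_k\dbar\varphi|\lesssim e^{U_k}W_\varsigma$, and we use Eq.~\eqref{eq:KW} with $\varsigma$ in place of $\sigma$.
\begin{itemize}
\item If $|s|\ge k$, the first bound there is at most $1$, by Eq.~\eqref{eq:Omega}.
\item If $|s|\le k$ and $\varsigma=\epsilon$, the second bound is at most $\exp(2d\epsilon k^\alpha)$.
\item If $k^{(1+\alpha)/2}\le|s|\le k$ and $\varsigma\ne\epsilon$, then $x\ge c|s|$, and the first bound is at most $1$ for large $k$.
\item If $|s|\le k^{(1+\alpha)/2}$, the second bound is at most $\exp[(d\sigma+o(1))k^\alpha]$.
\end{itemize}
This proves the claim. The Cauchy--Pompeiu formula reads:
\[
\sum_{x_0<j\le k}\varphi_j\operatorname*{Res}_{s=j}K_k=\frac1{2\pi\ii}\int_{\partial\Omega_k}K_k\varphi\ud s-\frac1\pi\iint_{\Omega_k}K_k\dbar\varphi\ud x\ud y.
\]
The omitted terms with $j<x_0$ are $\lesssim1$, so the bound on $L_k[\varphi]$ follows.

Now apply the same formula in a variable $\zeta$, with the kernel $K_k(\zeta)(\zeta+\beta+k-1)/(\zeta-s)$ and $s\notin\Z$. The same bound results. The full sum of residues is the divided difference of $(\zeta+\beta)_k\varphi(\zeta)$ at $0,\ldots,k,s$, which equals:
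\[
(s+\beta+k-1)K_k(s)\left[\varphi(s)-\phi_k(s)\right].
\]
Lemma~\ref{lemma:kernel} gives Eq.~\eqref{eq:interpolationerror}, which extends to integers by continuity.
\end{proof}

\subsection{A lower bound for the numerators}

The next lemma is the source of all of our divergence results.

\begin{lemma}\label{lemma:lower}
If $\sigma(f)>0$ and $\sigma(h)\le\sigma(f)$, then:
\[
\limsup_{k\to\infty}k^{-\alpha}\log|L_k[\varphi]|\ge d\sigma(f).
\]
\end{lemma}
\begin{proof}
Write $\sigma_0=\sigma(f)$. Suppose that $L_k[\varphi]=\OO(\exp(d\sigma'k^\alpha))$ with $0<\sigma'<\sigma_0$. We shall continue $F$ across the line $\Re w=\sigma_0$.

By (A1), there is a $Y>0$ such that $F$ is analytic on $\{\Re w\ge\sigma_0/2,\ |\Im w|\ge Y\}$. Let:
\[
\mathcal R=\{\omega:|\Re\omega-\sigma_0|<\sigma_0/2,\ |\Im\omega|<Y+1\}.
\]
Choose $\theta_1<\pi/2$ and $\vartheta_0>0$ with $|\arg\omega|\le\theta_1-\vartheta_0$ on $\mathcal R$. Put:
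\[
\eta=\min\{1-\sigma'/\sigma_0,\ \vartheta_0^2/2\},\qquad\sigma=\sigma_0e^{\eta/4}<3\sigma_0/2.
\]
Construct $\varphi$ and $M=M_f$ with this $\sigma$, a small $\epsilon$, and $\theta_0>\theta_1$. We work on a neighbourhood of $\Sigma=\{|\theta|\le\theta_1,\ |s|\ge r_0\}$, where $r_0\in\N+\frac12$ is large. There, $v(s)=\sigma s/x$.

\medskip\noindent\emph{Step 1: a better interpolant of $\varphi_j$.}
Let $\kappa(s)=(x/\sigma)^{d/2}$, and define the locally Lipschitz function:
\[
\tilde\varphi=\phi_k+(\kappa-k)(\phi_{k+1}-\phi_k),\qquad k=\lfloor\kappa(s)\rfloor.
\]
Since $\kappa\ge c|s|^{3/2}$, we have $\tilde\varphi(j)=\varphi_j$ at the integers in $\Sigma$. By Eq.~\eqref{eq:U2}, both $e^{-U_k(s)}$ and $e^{-U_{k+1}(s)}$ are $\approx W_\sigma(s)e^{-dx}$. Also $\sigma\kappa^\alpha=x$, and $\dbar\tilde\varphi=(\phi_{k+1}-\phi_k)\dbar\kappa$ almost everywhere. Thus Eq.~\eqref{eq:interpolationerror}, Eq.~\eqref{eq:Newton}, and the assumed bound on $L_k[\varphi]$ give:
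\begin{equation}\label{eq:phitilde}
|\tilde\varphi-\varphi|\le W_\sigma e^{o(x)},\qquad|\dbar\tilde\varphi|\lesssim W_\sigma e^{-d\eta x}.
\end{equation}
The gain over Eq.~\eqref{eq:phi} is the factor $e^{-d\eta x}$.

\medskip\noindent\emph{Step 2: a better interpolant of the coefficients.}
We use the first-order recurrence of the converging factors (compare~\cite{Borghi24}) to recover $a_j$ from $\varphi_j$. Applying the transform $I$ to $(z-\zeta)h=\ell z-\zeta f$, we find:
\[
zM_h(s+1,v)+M_h(s,v)=M_f(s,v)-\ell z\,\frac{\sin\pi s}\pi\,\frac{v^{d(s+1)}}{s+1}.
\]
Set $v=v(s)$, and note that $v(s+1)-v(s)=\OO(1/|s|)$. By Eqs.~\eqref{eq:Mbasic} and~\eqref{eq:GammaW}:
\begin{equation}\label{eq:recurrence}
\left|z\varphi(s+1)M(s+1)-(1-\varphi(s))M(s)\right|\lesssim|\Gamma_f(s)|W_\sigma(s),
\end{equation}
and the left-hand side vanishes at integers. Define $\chi$ by:
\[
1+\chi(s)=\frac{(1-\tilde\varphi(s))M(s)}{z\tilde\varphi(s+1)M(s+1)}.
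\]
By Eqs.~\eqref{eq:Wdecay} and~\eqref{eq:phitilde}, $\tilde\varphi\sim z^{-1}s^{-m}$, so no factor here vanishes. By Eqs.~\eqref{eq:phitilde} and~\eqref{eq:recurrence}, $|\chi|\le W_\sigma e^{o(x)}$, and $\chi$ vanishes at integers. Hence the following product converges, by Eq.~\eqref{eq:Wdecay}:
\[
\tilde M(s)=M(s)\prod_{l=0}^\infty\frac1{1+\chi(s+l)}=\lim_{N\to\infty}M(s+N)\prod_{l=0}^{N-1}\frac{z\tilde\varphi(s+l+1)}{1-\tilde\varphi(s+l)}.
\]
The function $\tilde M$ is continuous and agrees with $M$ at integers. The first expression bounds $\tilde M-M$. In the second, $\dbar\log M(s+N)\to0$ locally uniformly, so only $\dbar\tilde\varphi$ contributes to the distributional derivative $\dbar\tilde M$. Summing over $l$ with Eq.~\eqref{eq:Wdecay}, we obtain:
\begin{equation}\label{eq:Mtilde}
|\tilde M-M|\le|\Gamma_f|W_\sigma e^{o(x)},\qquad|\dbar\tilde M|\lesssim|\Gamma_f|W_\sigma e^{-d\eta x}.
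\end{equation}

\medskip\noindent\emph{Step 3: analytic continuation.}
For $\omega\in\mathcal R$ with $\vartheta=\arg\omega$, direct calculation gives:
\[
\Re\left(s\log\frac\omega{v(s)}\right)=x\left[\log\frac{\Re\omega}\sigma+\log\cos\theta-\log\cos\vartheta-(\vartheta-\theta)\tan\theta\right].
\]
Since $(-\log\cos)''\ge1$, Eq.~\eqref{eq:GammaW} yields:
\begin{equation}\label{eq:convexity}
|\Gamma_f|W_\sigma\left|\frac{\omega^{-ds}}{\sin\pi s}\right|\lesssim\frac1{\|s\|}\exp\left\{-dx\left[\log\frac{\Re\omega}\sigma+\frac{(\vartheta-\theta)^2}2\right]\right\}.
\end{equation}
Suppose first that $\Re\omega>\sigma$. Apply the Cauchy--Pompeiu formula to the function $\pi(\tilde M-M)\omega^{-ds}/\sin\pi s$ on $\Sigma\cap\{|s|\le N+\frac12\}$. There are no residues, and the integral over the outer arc tends to zero as $N\to\infty$. Therefore:
\begin{equation}\label{eq:Stokes}
\iint_\Sigma\frac{\pi\,\dbar M}{\sin\pi s}\omega^{-ds}\ud x\ud y=\iint_\Sigma\frac{\pi\,\dbar\tilde M}{\sin\pi s}\omega^{-ds}\ud x\ud y-\frac1{2\ii}\int_{\partial\Sigma}\frac{\pi(\tilde M-M)}{\sin\pi s}\omega^{-ds}\ud s.
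\end{equation}
On the rays of $\partial\Sigma$ we have $(\vartheta-\theta)^2/2\ge\eta$. By Eqs.~\eqref{eq:Mtilde} and~\eqref{eq:convexity}, the right-hand side is therefore analytic for all $\omega\in\mathcal R$ with $\Re\omega>\sigma e^{-\eta}=\sigma_0e^{-3\eta/4}$.

On the left-hand side, $v=\sigma(1+\ii\tan\theta)$ and $\dbar v=\ii e^{\ii\theta}v'(\theta)/(2r)$. Insert Eq.~\eqref{eq:Mbasic} and integrate in $r$. Extending the integration down to $r=0$ adds an entire function of $\log\omega$ and gives:
\[
\frac\ii2\int_{\sigma(1-\ii\tan\theta_1)}^{\sigma(1+\ii\tan\theta_1)}\frac{F(v)}{v\log(\omega/v)}\ud v.
\]
Push this segment to the right, onto the rays $\arg v=\pm\theta_1$ and a large arc. The new integral is analytic in $\mathcal R$, and the pole at $v=\omega$ contributes $-\pi F(\omega)$.

Thus Eq.~\eqref{eq:Stokes} continues $F$ to $\mathcal R\cap\{\Re\omega>\sigma_0e^{-3\eta/4}\}$. By the choice of $Y$, it follows that $\sigma(f)<\sigma_0$, a contradiction.
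\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The denominator in Eq.~\eqref{eq:h}, as a function of $\zeta^{-1/d}$ in the right half-plane, vanishes only at points $we^{2\pi\ii l/d}$ with $|\arg w+2\pi l/d|<\pi/2$. Those with $l\ne0$ have real part at most $\sigma_z$.

If $\Re w>\sigma(f)$, take $\ell=f(z)$. The singularity with $l=0$ is removable, so $\sigma(h)\le\max\{\sigma(f),\sigma_z\}$. If $\Re w<\sigma(f)$, take $\ell=0$, so that $\sigma(h)\le\sigma(f)$. In both cases, the claims follow from Eq.~\eqref{eq:error} and Lemmata~\ref{lemma:denominator}, \ref{lemma:upper}, and~\ref{lemma:lower}, on letting $\sigma$ in Lemma~\ref{lemma:upper} decrease to $\max\{\sigma(f),\sigma(h)\}$.
\end{proof}

\section{Anharmonic oscillators}

\subsection{The critical coupling}

\begin{theorem}\label{theorem:oscillator}
For every integer $m\ge1$, the ground state energy $E(g)$ of Eq.~\eqref{eq:oscillator} is admissible of order $m$, with:
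\[
A=\int_0^1\sqrt{1-v^m}\ud v,\qquad b=\frac1{2m},\qquad C=-\frac{2^{1+1/m}}{\pi^{3/2}},
\]
and $0<\sigma(E)<\infty$. Let $g_m=\sigma(E)^{-d}$. Then $R_n^{(k)}(g)\to E(g)$ for $0<g<g_m$, whereas for every $g>g_m$:
\[
\limsup_{k\to\infty}k^{-2/(m+2)}\log|R_n^{(k)}(g)|=\nu\left(g_m^{-1/(m+2)}-g^{-1/(m+2)}\right)>0.
\]
\end{theorem}

The theorem applies for all large $n$. For $m=1$ it applies for all $n\ge0$, since $-a_1,a_2,-a_3,\ldots$ are all negative by the Stieltjes property~\cite{LMSW}. For real $t$, the formula (A2) with these constants is due to Bender and Wu~\cite{BW} and was proved by Harrell and Simon~\cite{HS}. We need it uniformly up to the edge of the half-plane, so we derive it by the Liouville--Green method~\cite{Olver}.

We use the following result of Sibuya~\cite[Theorem 6.1]{Sibuya}. The equation:
\begin{equation}\label{eq:Sibuya}
Y''=(p^{2m+2}+ap^2-\EE)Y
\end{equation}
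has a nonzero solution $Y(p;a,\EE)$, entire in all three variables, that decays in $|\arg p|<\pi/(2d)$. As $p\to\infty$ in closed subsectors of $|\arg p|<3\pi/(2d)$, it is asymptotic to a power of $p$ times the exponential of a polynomial, namely to the Liouville--Green approximation. This formula may be differentiated. The even eigenvalues are the solutions $\EE$ of $Y'(0;a,\EE)=0$.

Put $a=w^2$, $\EE=w\Lambda$, $\lambda=w^{d/m}$, and $p=\lambda^{1/d}u$. Then Eq.~\eqref{eq:Sibuya} becomes:
\begin{equation}\label{eq:scaled}
\psi''=(\lambda^2u^2R^2-\lambda\Lambda)\psi,\qquad R(u)=(1+u^{2m})^{1/2}.
\end{equation}
For $w>0$, this is the eigenvalue equation of Eq.~\eqref{eq:oscillator}, with $g=w^{-d}$, $q=\lambda^{1/2}u$, and eigenvalue $\Lambda$. Below, $\epsilon$ is fixed, $\Re w\ge\epsilon$, $|w|$ is large, and:
\[
\delta=\frac{\Re w}{|w|},\qquad\hbox{so that}\qquad|\lambda|\delta\ge\epsilon|\lambda|^\alpha.
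\]

\subsection{Paths and approximate solutions}

In the sector $|\arg u|\le\pi/(2m)$, let $S(u)=\int_0^uvR(v)\ud v$. At the turning points $u_\pm=e^{\pm\ii\pi/(2m)}$, we have $S(u_\pm)=\frac12Ae^{\pm\ii\pi/m}$. Near them, $|S-S(u_\pm)|$ is comparable to $|R|^3$.

\begin{lemma}\label{lemma:path}
There is a curve $\CC$ from $0$ to $\infty$ in the open sector along which $|S|$ increases and $\Re(\lambda S)=|\lambda|\delta|S|$. On it, $|S-S(u_\pm)|\ge c\delta$, and at its infinite end, $\arg p\to(\arg w)/d$.
\end{lemma}
\begin{proof}
We have $uS'/S=R(u)/\int_0^1vR(vu)\ud v$. In the open sector, $\arg R(vu)$ lies between $0$ and $\arg R(u)$, and $|\arg R(u)|<\pi/2$. Hence $\Re(uS'/S)>0$, and $\arg S$ increases along each arc $|u|={\rm const}$. It runs from at most $-\pi/m$ to at least $\pi/m$. The equation $\arg S=-(2/m)\arg w$ therefore defines a curve $\CC$ that meets each arc once. On it, $\arg(\lambda S)=\arg w$ and $\pi/m-|\arg S|\ge2\delta/m$. The last claim follows from $S\sim u^d/d$.
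\end{proof}

Set $P_{-1}=uR$, and for $l\ge-1$:
\[
\Lambda_{l+1}=P_l'(0),\qquad2P_{-1}P_{l+1}=P_l'-\sum_{i=0}^lP_iP_{l-i}-\Lambda_{l+1}.
\]
Thus $\Lambda_0=1$. By induction, each $P_l$ is rational in $u$ and $R$, and is odd and analytic at $0$. Near $u_\pm$, $P_l=\OO(|R|^{-3l-2})$. At infinity, $P_0=\OO(|u|^{-1})$ and $P_l=\OO(|u|^{-m-1})$ for $l\ge1$. Define $\Lambda^{[N]}=\sum_{l=0}^N\Lambda_l\lambda^{-l}$ and:
\[
\psi_N=\exp\left(-\sum_{l=-1}^N\lambda^{-l}\int_0^uP_l\right)=e^{-\lambda S}\fa\fb,\qquad\fa^2=\frac1R\left(\frac2{1+R}\right)^{1/m},
\]
where $\fa$ comes from $l=0$ and $\fb$ from $l\ge1$.

Since $|{\rm d}u|=|{\rm d}S|/|uR|$, Lemma~\ref{lemma:path} gives $\int_\CC|P_l||{\rm d}u|=\OO(\delta^{-l})$ for $l\ge1$. Hence $\fb=1+o(1)$ on $\CC$. In the same way:
\begin{equation}\label{eq:abounds}
\int_\CC|\fa|^2|{\rm d}u|=\OO(1),\qquad|\fa|^{-2}|{\rm d}u|\le c\,(1+|S|^{-1/2})|{\rm d}S|.
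\end{equation}
The limit of $\fb$ at infinity obeys a better estimate, because its integrals can be moved to the positive axis:
\begin{equation}\label{eq:binfinity}
\fb(\infty)=1+\OO(\lambda^{-1}).
\end{equation}
Finally, the recurrence shows that $\psi_N''=(\lambda^2u^2R^2-\lambda\Lambda^{[N]}+\varrho)\psi_N$, where:
\[
\varrho=-\lambda^{-N}P_N'+\sum_{\substack{0\le i,j\le N\\i+j\ge N}}\lambda^{-i-j}P_iP_j=\OO\left(\delta^{-4/3}(|\lambda|\delta)^{-N}\right)\quad{\rm on}\quad\CC.
\]
Given $K\ge3$, we choose $N\ge K$ so large that $\varrho=\OO(|\lambda|^{-2K})$.

\begin{lemma}\label{lemma:solution}
For $|\Lambda-\Lambda^{[N]}|\le|\lambda|^{-K}$, Eq.~\eqref{eq:scaled} has a solution $\psi$ that is analytic in $\Lambda$, is a nonzero multiple of $Y$, and satisfies $\psi/\psi_N\to1$ at the infinite end of $\CC$. Moreover:
\[
\psi(0)=1+\OO(|\lambda|^{1-K}),\qquad\psi'(0)=J(\Lambda-\Lambda^{[N]})+\OO(|\lambda|^{2-2K}),
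\]
where $J=\frac12\sqrt{\pi\lambda}\,[1+\OO(\lambda^{-1})]$ is independent of $\Lambda$.
\end{lemma}
\begin{proof}
Let $\Theta=\lambda(\Lambda-\Lambda^{[N]})+\varrho=\OO(|\lambda|^{1-K})$. The function $\psi=\psi_Nv$ solves Eq.~\eqref{eq:scaled} if, along $\CC$:
\[
v(u)=1-\int_u^\infty\mathcal K(u,u')\Theta(u')v(u')\ud u',\qquad\mathcal K(u,u')=\int_u^{u'}\frac{\psi_N(u')^2}{\psi_N(u'')^2}\ud u''.
\]
By Lemma~\ref{lemma:path} and Eq.~\eqref{eq:abounds}:
\[
|\mathcal K(u,u')|\le c|\fa(u')|^2\int_0^{|S(u')|}e^{-2|\lambda|\delta(|S(u')|-r)}(1+r^{-1/2})\ud r\le c'|\fa(u')|^2.
\]
The Neumann series thus converges, $v=1+\OO(|\lambda|^{1-K})$, and $v\to1$ at infinity. The solution decays in a direction with $|\arg p|<\pi/(2d)$, so it is a multiple of $Y$.

Since $\psi_N(0)=1$ and $\psi_N'(0)=0$, we have $\psi'(0)=\int_\CC\Theta\psi_N^2v\ud u$. This gives the stated formula with $J=\lambda\int_\CC\psi_N^2\ud u$. To evaluate $J$, put $\varpi=\sqrt{2S}$ near the origin, where $\psi_N^2\ud u=e^{-\lambda\varpi^2}[1+\OO(\varpi^2)]\ud\varpi$. Rotate a fixed initial segment to the direction $\lambda\varpi^2>0$. The connecting arc and the rest of $\CC$ contribute $\OO(e^{-c|\lambda|\delta})$, and Laplace's method applies to the segment.
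\end{proof}

\subsection{The jump and the singularities}

\begin{proof}[Proof of Theorem~\ref{theorem:oscillator}]
\emph{Condition (A1).} By Lemma~\ref{lemma:solution} and Rouch\'e's theorem, $\psi'(0)$ has exactly one zero $\Lambda=F(w)$ in the disk $|\Lambda-\Lambda^{[N]}|<|\lambda|^{-K}$. It is simple, and $F(w)-\Lambda^{[N]}=\OO(|\lambda|^{3/2-2K})$. By Cauchy's estimate, in the concentric disk of half the radius:
\begin{equation}\label{eq:slope}
\partial_\Lambda\psi'(0)=\tfrac12\sqrt{\pi\lambda}\,[1+\OO(\lambda^{-1})].
\end{equation}
As a simple zero of $Y'(0;w^2,w\Lambda)$, the function $F$ is analytic in $w$. By uniqueness it does not depend on $K$ or $N$ for large $|w|$, so $F\sim\sum\Lambda_l\lambda^{-l}$ uniformly.

For large $w>0$, $F(w)$ is an eigenvalue near $1$. All excited states have energy at least $3$, so $F(w)=E(w^{-d})$. Hence the expansion is the Rayleigh--Schr\"odinger series in $g=\lambda^{-m}$, and (A1) holds.

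\medskip\noindent\emph{Condition (A2).} Let $\tau=t^{1/m}$, so that $|\arg\tau|<\pi/2$. At $w_\pm(t)$ we have $\lambda=\tau e^{\pm\ii\pi/m}$, and $\Lambda^{[N]}$ is the same for both signs. The substitutions $u=e^{\mp\ii\pi/(2m)}\xi$ turn both equations into:
\[
\partial_\xi^2\psi=\left[\tau^2\xi^2(1-\xi^{2m})-\tau\Lambda\right]\psi.
\]
Let $\psi_\pm$ be the two solutions from Lemma~\ref{lemma:solution}, at a common value of $\Lambda$. We compute their Wronskian as $\xi\to+\infty$.

This ray has $\arg p=(\arg\tau\mp\pi/2)/d$, which lies in $(-\pi/d,\pi/d)$. By Sibuya's theorem, $Y/\psi_N$ has the same limit there as along $\CC$. Hence $\psi_\pm\sim\psi_N$ and $\partial_\xi\psi_\pm/\psi_\pm\sim-\tau\xi R$. For $\xi>1$, the two values of $R$ are $\mp\ii|R|$. The two values of $\lambda S$ therefore add up to $2\tau\int_0^1\xi\sqrt{1-\xi^{2m}}\ud\xi=A\tau$, and the two values of $\fa$ have product $2^{1/m}/(\xi|R|)$. With Eq.~\eqref{eq:binfinity}, we obtain:
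\[
\psi_+\partial_\xi\psi_--\psi_-\partial_\xi\psi_+=-2^{1+1/m}\,\ii\,\tau e^{-A\tau}[1+\OO(\tau^{-1})].
\]
Now evaluate the Wronskian at $\xi=0$ and $\Lambda=F(w_-)$, where $\partial_\xi\psi_-=0$. The quantity $\partial_\xi\psi_+(0)$ vanishes at $\Lambda=F(w_+)$. By Eq.~\eqref{eq:slope} and Lemma~\ref{lemma:solution}, the Wronskian equals:
\[
\tfrac12\sqrt{\pi\tau}\,[F(w_+)-F(w_-)][1+\OO(\tau^{-1})].
\]
Comparing the two expressions gives $\rho(t)=C\tau^{1/2}e^{-A\tau}[1+\OO(\tau^{-1})]$.

\medskip\noindent\emph{Positivity of the abscissa.} Singularities off the principal sheet were discovered by Bender and Wu~\cite{BW}, and the following argument is in the spirit of Simon~\cite{Simon}. Suppose that $\sigma(E)=0$. Then $\EE(a)=\sqrt a\,F(\sqrt a)$ is analytic in $\C\setminus(-\infty,0]$, and $Y'(0;a,\EE(a))=0$ there by the identity theorem.

For large $a>0$, $\EE(a)$ is the lowest eigenvalue of Eq.~\eqref{eq:Sibuya}. This eigenvalue is simple, and hence real analytic, for all real $a$. Thus $\EE$ extends to an entire function. Multiplying Eq.~\eqref{eq:Sibuya} by $\overline Y$ and integrating, we find:
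\[
\Im\EE(a)\int_0^\infty|Y|^2\ud p=\Im a\int_0^\infty p^2|Y|^2\ud p.
\]
An entire function that preserves the upper and lower half-planes is affine. This contradicts $\EE(a)\sim\sqrt a$ as $a\to+\infty$. Hence $\sigma(E)>0$, and Theorem~\ref{theorem:main} gives the remaining claims.
\end{proof}

\subsection{Renormalization}

For the quartic oscillator, Weniger, \v{C}\'{\i}\v{z}ek, and Vinette~\cite{WCV} also transform the expansion in $\kappa$ of the lowest eigenvalue $E_B(\kappa)$ of:
\[
-\frac{{\rm d}^2}{{\rm d}q^2}+(1-\kappa)q^2+\frac\kappa Bq^4,
\]
with $B=3$. By scaling:
\[
E_B(\kappa)=(1-\kappa)^{1/2}E\left(\frac\kappa{B(1-\kappa)^{3/2}}\right).
\]
Thus $0<\kappa<1$ covers all $g>0$, and $B^{1/3}E_B(1)=\lim_{g\to\infty}g^{-1/3}E(g)$.

\begin{corollary}\label{corollary:renormalized}
If $B>1/g_1$, then $E_B$ is admissible of order $1$ and $\sigma(E_B)<1$. Hence the transformation of its series converges to $E_B(\kappa)$ for every $0<\kappa\le1$.
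\end{corollary}
\begin{proof}
Let $\kappa=w^{-3}$. The scaling relation replaces $w$ by $B^{1/3}w+\OO(w^{-2})$ and $t$ by $Bt+3B/2+\OO(1/t)$. Admissibility thus follows from Theorem~\ref{theorem:oscillator}. Another scaling gives:
\[
E_B(w^{-3})=B^{-1/3}w^{-1}\EE(B^{2/3}u),\qquad u=w^2-1/w.
\]
The function $\EE(a)$ is analytic near $a=0$ and for $\Re\sqrt a>\sigma(E)=g_1^{-1/3}$. By the theorem of Loeffel and Martin~\cite{LM} (see also~\cite[\S 1]{EG}), it is analytic for $|\arg a|<2\pi/3$. These regions have connected intersections, so the continuations agree.

Let $w=x+\ii y$ with $x\ge1$, so that:
\[
\Re u=x^2-y^2-\frac x{|w|^2},\qquad\Im u=y\left(2x+\frac1{|w|^2}\right).
\]
If $|y|\le1$, then $-\Re u\le y^2\le|\Im u|/2$. Hence $u=0$ or $|\arg u|<2\pi/3$. If $|y|\ge1$, then:
\[
\Re u+\tfrac14(\Im u)^2\ge x^2+y^2(x^2-1)+(y^2-1)x/|w|^2\ge1.
\]
This means that $\Re\sqrt u\ge1$, so $\Re\sqrt{B^{2/3}u}\ge B^{1/3}>\sigma(E)$. Thus $E_B(w^{-3})$ is analytic on a neighbourhood of $\Re w\ge1$. Together with (A1), this gives $\sigma(E_B)<1$.
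\end{proof}

\begin{remark}
Numerical work places the first branch points of the quartic ground state near $a=-4.19\pm2.17\ii$~\cite{Shanley}. If no singularity has a larger value of $\Re\sqrt a$, then $g_1$ is about $7.4$, and Corollary~\ref{corollary:renormalized} covers the customary choice $B=3$. We neither prove nor use this numerical value.
\end{remark}

\section{Conclusion and Future Directions}

For admissible series, the domain of convergence of the factorial Levin-type transformation is determined by a single number, the abscissa of analyticity in $z^{-1/(m+2)}$. The Stieltjes property and Carleman's condition do not imply convergence in the cut plane. The transformation fails at strong coupling for the ground state of every oscillator in Eq.~\eqref{eq:oscillator}. Just above $g_m$ the rate of divergence is arbitrarily small, so that a finite computation can mistake it for slow convergence.

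Several questions remain. Theorem~\ref{theorem:main} is silent on the boundary $\Re w=\sigma(f)$, where the answer should depend on the type of the singularities. Rigorous enclosures of $g_m$ would be useful, and the bound $g_1>1/3$ would suffice for the case $B=3$. Extending Corollary~\ref{corollary:renormalized} to sextic and octic oscillators calls for more information on their singularities at moderate $|a|$. Finally, the Drummond transformation has a similar rational kernel, and it would be interesting to find its domain of convergence by the same method.

\end{document}
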